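# Bifurcation loops and asymmetric flat-top solitons in dual-core couplers with competing quadratic and cubic nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-color solitons in the dual-core coupler with $\chi^{(2)}$ and self-defocusing $\chi^{(3)}$ nonlinearities, for all values $0\le\alpha<2$ of the mismatch. The known picture, obtained numerically, has one critical coupling $Q_{\rm cr}$, below which asymmetric solitons form a bifurcation loop. We prove, for the full four-component system, that there is a second threshold $Q_\infty<Q_{\rm cr}$, given by algebraic equations. For $Q_\infty<Q<Q_{\rm cr}$, the asymmetric solitons have bounded power and form a closed loop, which joins symmetry-breaking and symmetry-restoring bifurcations. For $Q<Q_\infty$, they are not confined to any loop: orbitally stable, strongly asymmetric solitons exist at every sufficiently large power, together with stable symmetric ones. We also prove that $0<Q_\infty\le(2-\alpha)^2/324$ and $(2-\alpha)^2/315\le Q_{\rm cr}\le(2-\alpha)^2/100$.

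## I. INTRODUCTION

A quadratic medium supports solitons built of fundamental-frequency (FF) and second-harmonic (SH) fields. They survive the addition of a self-defocusing cubic term, which limits their amplitude and makes them flat at high power [1]. In a pair of coupled waveguides, solitons also undergo a symmetry-breaking bifurcation (SBB), both for cubic [2] and for quadratic [3] nonlinearities. A recent survey is given in Ref. [4].

When focusing and defocusing terms compete, the SBB may be followed by a symmetry-restoring bifurcation (SRB). The resulting loops were found numerically in cubic-quintic couplers [5,6] and for quantum droplets [7], and were recently studied in a two-mode reduction of a double-well model [8]. In Ref. [5], the loop could not be closed at weak coupling, which was attributed to its large size.

The closest earlier work is that of Gubeskys and Malomed [9], who introduced the $\chi^{(2)}:\chi^{(3)}$ coupler. They computed loops which shrink as the coupling $Q$ grows and collapse at $Q_{\rm cr}\approx0.0117$ for $\alpha=0.5$. A cascading approximation led them to the estimate

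$$Q_{\rm cr}\approx\tfrac{3}{32}\big(\sqrt2-\sqrt\alpha\big)^2, \tag{1}$$

which is about four times the computed value. We know of no later analytical treatment of this model. Rigorous uniqueness results are available for a single, purely quadratic core [10–12].

Here we prove the existence of the loop, find the exact coupling below which asymmetric solitons have unbounded power, and replace estimate (1) by two-sided bounds. No cascading approximation is made. The model is formulated in Section II. The main theorem and the proof of its qualitative parts are given in Section III. The bounds on $Q_{\rm cr}$ are derived in Section IV, and Section V concludes the paper.

## II. THE MODEL

We use the equations for which the loops were computed in Ref. [9], with defocusing cubic terms and coupling through the FF field. For $j=1,2$,

$$\begin{aligned}
iu_{jz}+u_{jxx}+u_j^*w_j-\big(\tfrac14|u_j|^2+2|w_j|^2\big)u_j+Qu_{3-j}&=0,\\
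2iw_{jz}+w_{jxx}-\alpha w_j+\tfrac12u_j^2-\big(4|w_j|^2+2|u_j|^2\big)w_j&=0 .
\end{aligned}\tag{2}$$

They are globally well posed in $H^1$. They conserve the power $P=\sum_j\int(|u_j|^2+4|w_j|^2)\,dx$ and the Hamiltonian

$$H=\sum_j\int\Big(|u_{jx}|^2+|w_{jx}|^2+\alpha|w_j|^2-{\rm Re}\,u_j^2w_j^*+\tfrac18|u_j|^4+2|u_jw_j|^2+2|w_j|^4\Big)dx-2Q\,{\rm Re}\!\int u_1u_2^*\,dx .$$

Put $u_j=U_je^{i\lambda z}$, $w_j=W_je^{2i\lambda z}$, $S_j=(U_j,W_j)$ and $S=(S_1,S_2)$. We write

$$a=2-\alpha,\qquad k=\lambda-Q,\qquad b=4\lambda+\alpha,\qquad y=U^2,\qquad t=1-4W .$$

The stationary equations are $S''=\nabla E(S)$, where

$$E=V(S_1)+V(S_2)+\tfrac Q2(U_1-U_2)^2,\qquad 2V=ky+bW^2-yW+\tfrac18y^2+2yW^2+2W^4 .$$

In components, with $\nu_j=W_j-2W_j^2-y_j/4$,

$$U_j''=(\lambda-\nu_j)U_j-QU_{3-j},\qquad W_j''=bW_j+4W_j^3-\tfrac12y_jt_j . \tag{3}$$

A *soliton* is a solution with $\lambda>Q$ whose four components are positive and vanish at infinity. It is *symmetric* if $S_1\equiv S_2$. Every soliton satisfies

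$$|S'|^2=2E(S). \tag{4}$$

The asymmetry is measured, as in Ref. [9], by $\Theta_{\rm F}=(\max y_1-\max y_2)/(\max y_1+\max y_2)$. Inequalities between vectors, the maximum $\vee$ and the minimum $\wedge$ are understood componentwise.

**Lemma 1.** *Every soliton obeys $W_j<1/4$ and $y_j<1/2$, and decays exponentially. After a translation it is even, with $S'<0$ for $x>0$ and $S''(0)<0$.*

*Proof.* At a maximum of $W_j$, Eq. (3) gives $t_j>0$. At the larger of the maxima of $U_1$ and $U_2$, it gives $y/4<W-2W^2\le1/8$.

Since $V_{UW}=-Ut$, all mixed second derivatives of $E$ are nonpositive for $U_j\ge0$, $0\le W_j\le1/4$. In that region

$$E(A\vee B)+E(A\wedge B)\le E(A)+E(B), \tag{5}$$

and the difference of two solutions obeys a cooperative linear system. The strong maximum principle and Hopf's lemma therefore apply.

Near $S=0$, the Hessian of $E$ has positive row sums. This gives exponential decay and a *tail principle*: if $S$ is small on an open set, and $S\le\tilde S$ on its boundary for another solution $\tilde S$, then $S\le\tilde S$ inside. Indeed, at a positive maximum of $S_i-\tilde S_i$ over $i$ and $x$ we would have

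$$0\ge\partial_iE(S)-\partial_iE(\tilde S)\ge\partial_iE(S)-\partial_iE(S\wedge\tilde S)>0 .$$

The same principle holds for linear cooperative systems with positive row sums.

Now use moving planes [13]. For large $\xi$, the tail principle gives $S(x)\le S(2\xi-x)$ on $x>\xi$. Decrease $\xi$ as long as this holds. If the final inequality is not an identity, it is strict, with nonzero slope at $\xi$. It then persists for slightly smaller $\xi$ on a compact interval, and in the tail by the tail principle, which is a contradiction. Hopf's lemma gives the signs of the derivatives. ∎

From now on, solitons are centered at $x=0$. The next inequality compares two cores, or two solitons in one core.

**Lemma 2.** *Let $Q'\ge0$. Let $A$ and $B$ be positive two-component functions on $x\ge0$, with $W$ components below $1/4$, which decrease to zero and satisfy*

$$A''=\nabla V(A)+Q'(A_U-B_U,0),\qquad B''=\nabla V(B)-Q'(A_U-B_U,0).$$

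*Put $M=A\vee B$, $m=A\wedge B$ and $J=\frac12|M'|^2-V(M)-\frac12|m'|^2+V(m)$. Then*

$$J(0+)\ge Q'\int_0^\infty|A_U-B_U|\,|A_U'+B_U'|\,dx .$$

*Proof.* By analyticity, sign changes of the components of $A-B$ are isolated. At such a point, $J$ jumps by $\frac12(A_i'+B_i')$ times the jump of $|A_i-B_i|'$, which is nonpositive.

Where $A$ and $B$ are ordered, $J'=Q'|A_U-B_U|(A_U'+B_U')$. Where they are not, say $A_U>B_U$ and $A_W<B_W$, the derivative $J'$ contains in addition

$$A_U'[V_U(A)-V_U(M)]+B_W'[V_W(B)-V_W(M)]-B_U'[V_U(B)-V_U(m)]-A_W'[V_W(A)-V_W(m)].$$

Each of these terms is nonpositive because $V_{UW}<0$. Integration, with $J(\infty)=0$, completes the proof. ∎

## III. BIFURCATION DIAGRAMS OF TWO-COLOR SOLITONS

### A. The bifurcation loops

We assume $0\le\alpha<2$ and $0<Q<a/4$. As shown in Section III B, there are no solitons if $\alpha+4Q\ge2$.

By Lemma 8 below, the symmetric solitons form a single branch, $Q<\lambda<\lambda_s$. Let $L=-\partial_x^2+\nabla^2V(S_1)$ and $\Pi={\rm diag}(1,0)$. Let $\mu(\lambda)$ be the bottom of the spectrum of $L+2Q\Pi$. A symmetric soliton is linearly unstable against symmetry-breaking perturbations exactly when $\mu<0$. An SBB (SRB) point is a zero at which $\mu$ turns negative (positive) as $\lambda$ increases. The collapse point is

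$$Q_{\rm cr}(\alpha)=\inf\{Q>0:\ \mu\ge0\text{ on the whole symmetric branch}\}.$$

To define the second threshold, introduce the following rational functions of $b\in(0,2)$ and $W\in(0,1/4)$:

$$y=Y(W)\equiv\frac{2W(b+4W^2)}{1-4W},\qquad n=W-2W^2-\frac y4,\qquad \Phi=bW^2+2W^4-\frac{y^2}8 . \tag{6}$$

Let subscripts denote their values at $W_1>W_2$. Then

$$Q_\infty(\alpha)=\sup\left\{\sqrt{y_1y_2}\,\frac{n_1-n_2}{y_1-y_2}\ :\quad \Phi_1+\Phi_2=0,\quad b=\alpha+4\,\frac{y_1n_1-y_2n_2}{y_1-y_2}\right\}. \tag{7}$$

A set of solitons, taken with all translations and phase rotations, is called *orbitally stable* if solutions of Eqs. (2) that start sufficiently close to it in $H^1$ remain close to it for all $z$.

**Theorem.**

1. *The thresholds satisfy*
$$0<Q_\infty\le\frac{a^2}{324}<\frac{a^2}{315}\le Q_{\rm cr}\le\frac{a^2}{100}.$$
*For $Q\ge a^2/100$, $\mu>0$ on the whole symmetric branch. For $\alpha=1/2$, one has $0.009\le Q_{\rm cr}\le0.0195$.*

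2. *If $Q>Q_\infty$, the power of asymmetric solitons is bounded, and every SBB point lies on a closed loop. The loop consists of two compact connected sets of solitons, which are mirror images of each other. They meet at finitely many symmetric solitons, including the given SBB point and an SRB point. Elsewhere, $S_1>S_2$ on one set and $S_1<S_2$ on the other. Such a loop exists for every $Q\in(Q_\infty,Q_{\rm cr})$.*

3. *If $Q<Q_\infty$, then for every sufficiently large $P$ there is an orbitally stable set of solitons with power $P$ and $\Theta_{\rm F}>1/2$.*

4. *For every $Q$ and every sufficiently large $P$, there is an orbitally stable set of symmetric solitons with power $P$.*

Estimate (1) is at least $3a^2/256$, so it exceeds the upper bound in part 1 for every $\alpha$. The numerical value $0.0117$ of Ref. [9] lies within our bounds.

Formula (7) can be evaluated by hand. For $\alpha=1/2$ it gives $Q_\infty\approx0.0044$, attained near $(b,W_1,W_2)=(0.601,\,0.10616,\,0.014)$. This decimal value is not used in the proofs. All loops displayed in Ref. [9] have $Q\ge0.0047$, just above the threshold. The collisions in that work were simulated at $Q=0.003$, where the asymmetric solitons were taken to have a largest power. By part 3, they have none.

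### B. Uniform states and the threshold $Q_\infty$

Call a nonzero, nonnegative constant solution with $E=0$ a *plateau*. By Eq. (4), only such a state can form the top of a very broad soliton. Asymmetric uniform states of couplers were studied in Ref. [14]; what matters here is the additional Maxwell condition $E=0$.

At fixed $U$, the minimum of $V$ over $W\ge0$ is attained where $y=Y(W)$. It equals $\frac12[ky-N(y)]$, where

$$N(y)=\max_{W\ge0}\big[y(W-2W^2)-bW^2-2W^4\big]-\tfrac18y^2 .$$

Regarding the functions (6) as functions of $y$, we have $N'=n$, $\Phi=yn-N$ and $\partial_bN=-W^2$. A constant solution satisfies

$$\lambda-n_1=QU_2/U_1,\qquad\lambda-n_2=QU_1/U_2,\qquad 2E=\Phi_1+\Phi_2 . \tag{8}$$

Thus $Q_\infty$ is the supremum of the couplings at which an asymmetric plateau exists.

With $\Delta=4b+(1-t)^2(1+2t)$, differentiation gives

$$\frac{dY}{dW}=\frac{\Delta}{2t^2},\qquad n'=\frac{2t^3}{\Delta}-\frac14,\qquad n''=-\frac{48t^4(1+4b-t^2)}{\Delta^3}<0 . \tag{9}$$

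Hence $n$ and $N/y$ are strictly concave, and $n'(0)=(2-b)/(4b)$. For $b\ge2$, $N$ is negative for all $y>0$. For $b<2$, $N/y$ has a unique positive maximum $\lambda_0(b)$, at a point $y_*$. There $n(y_*)=\lambda_0$ and $n'(y_*)<0$. Also, $\Phi>0$ on $(0,y_*)$ and $\Phi<0$ beyond it. Maximizing first over $y$ gives

$$\lambda_0(b)=\max_{W\ge0}W\Big(1-2W-\sqrt{b/2+W^2}\Big)\le\tfrac18\big(1-\sqrt{b/2}\big)^2 . \tag{10}$$

Let $\lambda_s$ be the unique root of $\lambda-Q=\lambda_0(4\lambda+\alpha)$. The only symmetric plateau, $C_s$, occurs at $\lambda=\lambda_s$ and has $y_1=y_2=y_*$. If $\lambda\ge\lambda_s$, or if $b\ge2$, then $E\ge0$ and all zeros of $E$ are constant solutions. The peak of a soliton is a zero of $E$ with $S''\ne0$. Solitons therefore require $b<2$ and $Q<\lambda<\lambda_s$.

**Lemma 3.** *Let $1/8\le b<2$, $\Phi_1+\Phi_2=0$, $y_1>y_2>0$ and $n_1>n_2$. Then*

$$y_2<\frac{y_*}3,\qquad y_1>y_*,\qquad \sqrt{y_1y_2}\,\frac{n_1-n_2}{y_1-y_2}<\frac29\lambda_0(b).$$

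*Proof.* For $b\ge1/8$, the numerator of $|n''|$ in Eq. (9) increases with $t$, and $\Delta$ decreases with $t$. Hence $n'''\ge0$.

The function $d(\sigma)=n(\sigma y_*)-\lambda_0(4\sigma-3\sigma^2)$ vanishes at $0$ and $1$, has zero integral over $[0,1]$, and has $d'''\ge0$. Quadratic interpolation at the nodes $1/3,1/3,1$ gives $\int_0^1d\le\frac34d(1/3)+\frac14d(1)$, so $d(1/3)\ge0$. The divided difference $d(\sigma)/[\sigma(\sigma-1)]$ is nondecreasing, so $d\ge0$ on $[0,1/3]$. In particular $n(y_*/3)\ge\lambda_0$, and by concavity $n\ge\lambda_0$ on $[y_*/3,y_*]$.

The signs of $\Phi$ give $y_2<y_*<y_1$. Then $n_2<n_1<\lambda_0$, so $\sigma=y_2/y_*<1/3$. Finally, $n_1-n_2<\lambda_0(1-\sigma)(1-3\sigma)$ and $y_2/y_1<\sigma$. The quotient in the lemma is therefore less than $\lambda_0\sqrt\sigma(1-3\sigma)\le2\lambda_0/9$. ∎

Next, consider $E$ on the set $U_2=rU_1$, where $0\le r<1$. Put $s=r^2$, $\rho=2r/(1+s)$ and

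$$\Lambda(b,r)=\max_{y>0}\frac{N(y)+N(sy)}{(1+s)y}.$$

The maximizer $y_1$ is unique and nondegenerate. With $y_2=sy_1$, it is characterized by $\Phi_1+\Phi_2=0$.

Since $\Lambda$ decreases with $b$, the equation $\ell=\Lambda(4\ell+\alpha,r)+Q\rho$ has a unique root $\ell(r,Q)$. This root is analytic and, for $r>0$, increases with $Q$. We have $E\ge0$ on the set $U_2=rU_1$ exactly when $\lambda\ge\ell$. Differentiation gives

$$\partial_r\Lambda=-\rho'q,\qquad q(b,r)=\frac{r(n_1-n_2)}{1-s},\qquad {\rm sign}\,\partial_r\ell={\rm sign}\,(Q-q), \tag{11}$$

where $b=4\ell+\alpha$ in the last relation. Asymmetric plateaus with $U_1>U_2$ are exactly the solutions of $q=Q$.

The value $b=4\ell+\alpha$ always exceeds $1/8$. Indeed, concavity gives $N(sy)\ge s^2N(y)$, so $\Lambda\ge\lambda_0(1+s^2)/(1+s)\ge0.8\lambda_0$. The trial values $y=1/5$, $W=3/20$ give $\lambda_0(1/8)>0.06$. Thus $b\le1/8$ would imply $b\ge4\Lambda>0.19$.

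**Lemma 4.** *Fix $r\in(0,1)$. If $q(4\ell+\alpha,r)=Q$ at some $Q=Q_1>0$, then $q(4\ell+\alpha,r)>Q$ for all $Q\in(0,Q_1)$.*

*Proof.* Let $\hat\lambda(b,r)=\Lambda+\rho q=(n_1-sn_2)/(1-s)$. Then $4\rho(q-Q)=\alpha-b+4\hat\lambda$, and $b$ increases with $Q$. It suffices to prove that $\partial_b\hat\lambda<1/4$ whenever $q>0$. Every positive zero of $q-Q$ is then a downward crossing, so there is at most one.

Put $p_1=-y_1^2n_1'>0$ and $p_2=y_2^2n_2'>0$. Since $\Phi'=yn'$ and $n'$ decreases,

$$\tfrac12p_2\le\Phi_2,\qquad 2\Phi_2=\Phi_2-\Phi_1\le\tfrac12p_1 .$$

Hence $\kappa=(p_1+p_2)/(p_1-p_2)$ lies in $[1,3]$.

Let $\gamma=d\ln W/d\ln y=t[4b+(1-t)^2]/\Delta\le t$. At fixed $y$, we have $y\,\partial_bn=-2\gamma W^2$ and $\partial_b\Phi=(1-2\gamma)W^2$. Differentiating $\Phi_1+\Phi_2=0$ gives $(p_1-p_2)\,\partial_b\ln y_1=\sum_j(1-2\gamma_j)W_j^2$. It follows that

$$T\equiv(y_1-y_2)\,\partial_b\hat\lambda=-2\gamma_1W_1^2+2\gamma_2W_2^2+\kappa\sum_j(2\gamma_j-1)W_j^2 .$$

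This is linear in $\kappa$. Using $\gamma\le1-4W$ and $W_1>W_2$, we obtain

$$T\le\max\big\{W_2^2(2-16W_2),\ \ W_1^2(1-16W_1)+W_2^2(5-32W_2)\big\}.$$

Note that $W_j^2\le y_jW_j/(2b)$, and that $y_2<y_1/3$ by Lemma 3.

- If $b\ge3/8$, then $T\le\frac43\big(\frac1{64}y_1+\frac{25}{128}y_2\big)<y_1/6$.
- If $1/8<b<3/8$, the value of $\Phi$ at $W=1/8$ is $\frac1{64}\big(\frac34b+\frac3{128}-2b^2\big)>0$. Hence $W_1>1/8$, and $T\le y_2/(16b)<y_1/6$.

In both cases $T<(y_1-y_2)/4$. ∎

For small fixed $r>0$, $q$ is positive at $Q=0$. Hence, for small $Q$, $\partial_r\ell$ is negative at this $r$. It is positive at $r=0$, so a plateau exists and $Q_\infty>0$.

**Lemma 5.** *Let $Q<Q_\infty$. There are $\lambda_*>Q$ and a box $\mathcal B=\prod_i[0,B_i]$, with $B_{W_j}\le1/4$, such that $E\ge0$ on $\mathcal B$ at $\lambda=\lambda_*$. The set $Z$ of nonzero zeros of $E$ in $\mathcal B$ is nonempty and does not meet the upper faces of $\mathcal B$. Moreover, $y_2<y_*/3$ on $\mathcal B$ and $y_1>y_*$ on $Z$.*

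*Proof.* By Lemma 4, $\partial_r\ell(r_0,Q)<0$ for some $r_0$, while $\partial_r\ell(0,Q)>0$. So $\ell$ attains its maximum $\lambda_*$ over $[0,r_0]$ at an interior point $r$. Let $C$ be the corresponding plateau. By Eq. (8), $\lambda_*>Q$. At $\lambda=\lambda_*$, $E\ge0$ on the cone $U_2\le r_0U_1$. By analyticity of $\ell$, $C$ is an isolated zero of $E$, and thus a strict local minimum.

Any minimizer $\tilde C$ of $E$ over the box $[0,C]$ is a constant solution. This is because $\partial_iE\ge0$ on the face $S_i=C_i$ and $\partial_iE\le0$ on the face $S_i=0$. Suppose $\tilde C\ne0$. Since $\Phi(\tilde y_2)>0$ and $E(\tilde C)\le0$, Eq. (8) gives $y_*<\tilde y_1\le y_1$. Then $n(\tilde y_1)\ge n(y_1)$, so $\tilde U_2/\tilde U_1\le r$, again by Eq. (8). Thus $\tilde C$ lies in the cone, and $E\ge0$ on $[0,C]$.

Take $B_i=C_i+\delta$ with small $\delta>0$. For $S\in\mathcal B$, inequality (5) gives $E(S)\ge E(S\wedge C)+E(S\vee C)\ge0$. Equality requires $S\le C$. The remaining claims follow from the preceding paragraph and Lemma 3. ∎

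We can now bound $Q_\infty$. Let $\ell_0=\ell(0,Q)$, which does not depend on $Q$, and $b_0=\alpha+4\ell_0$. The plateau $C$ has $b>b_0$, so Lemma 3 gives $Q<\frac29\lambda_0(b_0)=\frac29\ell_0$. If $\ell_0>a^2/72$, then $b_0/2>1-a/2+a^2/36\ge(1-a/3)^2$, and Eq. (10) gives $\ell_0<a^2/72$, a contradiction. Therefore $Q_\infty\le a^2/324$.

### C. Stable flat-top solitons

**Lemma 6.** *Let $\lambda_*$, $\mathcal B$ and $Z$ have the properties in Lemma 5, except possibly those in its last sentence. For all large $P$, the minimum of $H$ at power $P$, over fields whose moduli take values in $\mathcal B$, is attained. The minimizers are solitons and form an orbitally stable set. As $P\to\infty$, their propagation constants tend to $\lambda_*$, and the distance between their range and $Z$ tends to zero.*

*Proof.* We adapt the method of Cazenave and Lions [15] to the pointwise constraint. Put $\mathcal E=H+\lambda_*P$. For an admissible field $\psi$ with vector of moduli $S$,

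$$\mathcal E(\psi)\ge\mathcal E(S)=\int\big(|S'|^2+2E(S)\big)dx\ge0 .$$

A trapezoidal profile with its top in $Z$ shows that the infimum $e(P)$ of $\mathcal E$ stays bounded as $P\to\infty$.

*Existence.* A minimizing sequence is bounded in $H^1$. It cannot tend to zero uniformly, for then $\mathcal E\ge(\lambda_*-Q)P-o(1)>e(P)$. After translations, it has a weak limit $\psi$ with power $P_1>0$. Cutoffs preserve the constraint, so $e(P)\ge\mathcal E(\psi)+e(P-P_1)$.

Stretching $x$ by a factor greater than one multiplies the power by that factor, and $\mathcal E$ by a smaller one. If $P_1<P$, this gives $\mathcal E(\psi)>e(P)P_1/P$ and $e(P-P_1)\ge e(P)(P-P_1)/P$, a contradiction. So the sequence converges strongly.

*The constraint is inactive.* Let $S$ be the vector of moduli of a minimizer. Outside any neighborhood of $Z$, $E$ is at least a positive multiple of $|S|^2$. Since $e(P)$ is bounded, there are $x_0$ and $C\in Z$ with $|S(x_0)-C|=o(1)$ as $P\to\infty$.

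Suppose that $S$ touches an upper face. Then $S\vee C$ travels from $C$ to that face, crossing a fixed layer in which $E$ is bounded below by a positive constant. By inequality (5),

$$\mathcal E(S)-\mathcal E(S\wedge C)\ge\int\big(|(S\vee C)'|^2+2E(S\vee C)\big)dx\ge\delta_0>0,$$

with $\delta_0$ independent of $P$. Since $\int|S'|^2\le e(P)$, the truncation also removes at least a fixed amount of power. Restore this power by inserting at $x_0$ a flat segment equal to $C$, joined by two linear ramps of height and length $o(1)$. The cost is $o(1)$, which contradicts minimality.

*Conclusion.* The minimizers are thus free critical points at fixed power, with some multiplier $\lambda$. Stationarity under stretching gives $(\lambda_*-\lambda)P=\int(2E-|S'|^2)\,dx$. Hence $|\lambda-\lambda_*|\le e(P)/P\to0$. The strong maximum principle makes $S$ positive. The equality $\mathcal E(\psi)=\mathcal E(S)$ forces constant phases, of the form $\theta$ for the FF and $2\theta$ for the SH.

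The set of minimizers is compact modulo translations, and $H^1\subset L^\infty$. So a small $H^1$ neighborhood of this set is admissible. Suppose solutions starting ever closer to the set reached the boundary of that neighborhood. By conservation of $H$ and $P$, their values there would form, after a slight stretching, a minimizing sequence with no convergent subsequence modulo translations. This is impossible. ∎

Lemmas 5 and 6 prove part 3 of the theorem. Indeed, for large $P$ the minimizers have $\max y_1>y_*$ and $\max y_2<y_*/3$, so $\Theta_{\rm F}>1/2$.

Lemma 6 also applies with $\lambda_*=\lambda_s$, $B_{U_j}=1$, $B_{W_j}=1/4$ and $Z=\{C_s\}$. Together with Lemma 7(c) below, this proves part 4.

### D. The ends of the existence interval

**Lemma 7.** *Let $S^{(i)}$ be solitons with $\lambda_i\to\lambda$. In (a) and (b), assume that $Q>Q_\infty$ or that all $S^{(i)}$ are symmetric.*

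*(a) If $Q<\lambda<\lambda_s$, a subsequence converges uniformly to a soliton, with uniform exponential decay.*

*(b) If $\lambda=Q$, then for large $i$ the solitons are symmetric and have $\mu>0$.*

*(c) If $\lambda=\lambda_s$, then for large $i$ the solitons are symmetric.*

*Proof.* By Lemma 1, a subsequence converges locally in $C^2$ to an even solution $S$. It is nonincreasing on $x>0$ and satisfies Eq. (4). So $S(\infty)$ is zero or a plateau. In (a) and (b) the relevant plateaus do not exist, so $S(\infty)=0$, and monotonicity makes the convergence uniform.

(a) The tail principle gives uniform exponential decay. Moreover $S\ne0$, because $E(S^{(i)}(0))=0$ and the origin is an isolated zero of $E$.

(b) Suppose $S\ne0$, so that $S>0$. The sum $f=U_1+U_2$ obeys $f''=-\nu_1U_1-\nu_2U_2=o(f)$ as $x\to\infty$. Hence $f'/f\to0$. We apply the exponentially decaying Green's functions to

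$$(U_1-U_2)''=2Q(U_1-U_2)+o(f),\qquad W_j''=(b+o(1))W_j-\tfrac12y_j .$$

Since $f$ varies slowly, they give $U_1/U_2\to1$ and $W_j/y_j\to1/(2b)>1/4$. Thus $\nu_j>0$ for large $x$. Then $f$ is concave, positive and decaying, which is impossible. So the amplitudes tend to zero.

The difference $D=S_1^{(i)}-S_2^{(i)}$ obeys

$$D''=(\mathcal M+2Q\Pi)D, \tag{12}$$

where $\mathcal M$ is the mean of $\nabla^2V$ on the segment joining the fields in the two cores. At small amplitudes the matrix in Eq. (12) is positive definite. Hence $D=0$ and $\mu>0$.

(c) Suppose that all $D^{(i)}\not\equiv0$. The peaks $S^{(i)}(0)$ can accumulate only at the zeros $0$ and $C_s$ of $E$. The origin is excluded as in (a). The gradient of $V$ vanishes at the plateau, so Lemma 2 gives

$$Q\int_0^\infty|D_U^{(i)}|\,\big|\big(U_1^{(i)}+U_2^{(i)}\big)'\big|\,dx\le V(m(0))-V(M(0))=o(1)\,\|D^{(i)}\|_\infty . \tag{13}$$

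The Hessian of $V$ is positive definite at the origin. It is also positive definite at the plateau, because $V_{WW}>0$ and $n'(y_*)<0$. By Eq. (12), $|D^{(i)}|$ therefore attains its maximum at a point $x_i\ge0$ where $S^{(i)}$ stays away from $0$ and $C_s$. By Eq. (4), the derivative of $S^{(i)}$ at $x_i$ stays away from zero.

Shift the origin to $x_i$, normalize $D^{(i)}$, and pass to the limit. We obtain a nonconstant solution of Eqs. (3), monotone on $x>0$, and a nonzero solution $D$ of Eq. (12). If $U_1+U_2$ were constant, both $U_j$ would be constant, and then so would the $W_j$. If $D_U$ vanished identically, so would $D_W$. By analyticity, $\int_0^1|D_U|\,|(U_1+U_2)'|\,dx>0$. This contradicts inequality (13). ∎

### E. The symmetric branch

The sign argument that opens the next proof is related to the oscillation arguments for cooperative systems in Refs. [10,11].

**Lemma 8.** *For each $\lambda\in(Q,\lambda_s)$ there is exactly one symmetric soliton, and it depends analytically on $\lambda$. On even functions, $L$ is invertible, and $L+2Q\Pi$ has at most one nonpositive eigenvalue. That eigenvalue is simple and has a positive eigenfunction.*

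*Proof.* *Spectrum.* Let $(\phi,\psi)\ne0$ be an even element of the kernel of $L+\sigma\Pi$, with $\sigma\ge0$. Then

$$\big(U^2(\phi/U)'\big)'=U\big[(y/2+\sigma)\phi-Ut\psi\big],\qquad\psi''=(b+2y+12W^2)\psi-Ut\phi .$$

If $\phi(0)\ge0\ge\psi(0)$, then $\phi/U$ and $-\psi$ increase, so $\psi$ cannot decay. Hence we may assume that $\phi(0)$ and $\psi(0)$ are both positive.

For $\sigma=0$, the Wronskian with the translational mode vanishes: $U''(0)\phi(0)+W''(0)\psi(0)=0$. This contradicts Lemma 1, so $L$ is invertible on even functions.

For $\sigma>0$, the negative part $(\phi_-,\psi_-)$ is a subsolution that vanishes near $x=0$. Pair it on $x>0$ with the positive solution $-(U',W')$ of $LD=0$. This gives $\sigma\int_0^\infty\phi_-|U'|\,dx\le0$. So $\phi\ge0$, and then $\psi\ge0$. Thus only the lowest eigenvalue, which is simple by cooperativity, can vanish. Since $L+\sigma\Pi>0$ for large $\sigma$, the spectral claim follows.

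*Uniqueness.* Let $A\ne B$ be the single-core profiles of two symmetric solitons at the same $\lambda$. Put $f=A_U/B_U-1$, $g=B_W-A_W$ and $\tau=1-2(A_W+B_W)>0$. Then

$$(B_U^2f')'=A_UB_U\big[\tfrac14(A_U^2-B_U^2)+\tau g\big],\qquad g''=\beta g+\tfrac12\tau(A_U^2-B_U^2),$$

with a positive function $\beta$. As above, $f(0)$ and $g(0)$ cannot both be nonnegative, nor both nonpositive. We may therefore assume $A(0)>B(0)$.

Let $\xi>0$ be the first point at which a component $A_i(\xi)$ equals $B_i(0)$. The other component is still strictly larger, because $V(A(\xi))>0=V(B(0))$ by Eq. (4). For the pair $A(\xi+\cdot)$, $B$, Eq. (4) gives $J(0+)=-A_i'(\xi)^2<0$. This contradicts Lemma 2 with $Q'=0$.

*Existence.* Lemmas 6 and 7(c) provide symmetric solitons near $\lambda_s$. The set of $\lambda$ for which one exists is closed in $(Q,\lambda_s)$ by Lemma 7(a). It is open by the implicit function theorem, because positivity persists under small perturbations. Indeed, the $U_j$ stay positive on a compact interval. The tail principle, applied to the first of Eqs. (3) as a linear system, extends this to the whole line. The second equation then gives $W_j>0$. ∎

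The operator acting on the imaginary part of a perturbation is cooperative and annihilates $(U,2W)$, so it is nonnegative. Adding $2Q\Pi$ makes it positive definite. Hence a symmetry-breaking perturbation has an exponentially growing mode exactly when $\mu<0$, as stated in Section III A.

### F. Closure of the loop

Let $Q>Q_\infty$. By Lemma 7, the propagation constants of asymmetric solitons lie in a compact subinterval of $(Q,\lambda_s)$. These solitons decay exponentially and uniformly, so their power is bounded.

Choose $\lambda_->Q$ below this subinterval, and such that $\mu>0$ on $(Q,\lambda_-]$. Let $X$ be the space of even continuous functions with finite norm $\sup e^{\epsilon|x|}|S|$, where $\epsilon>0$ is small. For $\lambda\in(\lambda_-,\lambda_s)$, invert the linear part of Eqs. (3) to write them as $S=\mathcal T(\lambda,S)$. The map $\mathcal T$ is compact on $X$, because the nonlinear terms decay at twice the rate. The closure of the set of asymmetric solitons is compact in $(\lambda_-,\lambda_s)\times X$.

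We use Rabinowitz's theorem [16] in the following form. Suppose such an equation has a continuous curve of solutions, whose Leray–Schauder index is defined outside a discrete set. Then a point where the index jumps belongs to the closure of the remaining solutions. If its connected component $\mathcal C$ in that closure is compact, the jumps at the points where $\mathcal C$ meets the curve sum to zero.

On the symmetric branch, the linearization splits into $L$ and $L+2Q\Pi$. By Lemma 8, the index is a fixed sign times ${\rm sign}\,\mu$. The zeros of $\mu$ are isolated, since $\mu$ is analytic near them and positive near $\lambda=Q$.

Let $\mathcal C$ be the component of an SBB point. By Lemma 7(a) and the persistence of positivity, solitons form an open and closed subset of the solution set. So $\mathcal C$ consists of solitons and is compact. It therefore contains a point with the opposite jump, that is, an SRB point.

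It remains to order the cores. Consider the points of $\mathcal C$ at which $D=S_1-S_2$ is positive, negative or identically zero. They form a closed set, by the strong maximum principle for Eq. (12). They also form an open set, for two reasons:

- A strict sign of $D$ persists on compact intervals, and then everywhere by the tail principle.
- Near a symmetric point, $D/\|D\|_\infty$ approaches the kernel of $L+2Q\Pi$, whose elements have one sign by Lemma 8.

Hence every point of $\mathcal C$ is of this kind. Exchanging the cores wherever $D<0$ is a continuous map on $\mathcal C$. Its image and the mirror copy of that image are the two halves of the loop.

Finally, if $Q<Q_{\rm cr}$, then $\mu$ is negative somewhere and positive near $\lambda=Q$, so an SBB point exists. This proves part 2.

## IV. BOUNDS ON THE COLLAPSE POINT

### A. Pointwise estimates

In this section $(U,W)$ is a symmetric soliton, so $U''=(k-\nu)U$. Put $b_-=b-4k=\alpha+4Q$.

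**Lemma 9.** *(a) Let $k>0$ and $0<w<1/4$, and suppose that*

$$w(2-b-8w-4w^2)>4k(1-4w). \tag{14}$$

*Then the symmetric soliton with this $k$ exists, and $W(0)<w$.*

*(b) If $W(0)\le w<1/4$, then $y\le cW$, where $c=2(b-2k+2w)/(1-3w)$.*

*(c) Every symmetric soliton satisfies $yt\ge2b_-W$.*

*Proof.* (a) At $y=Y(w)$ we have $N/y=w/2-y/8+2w^4/y$. So inequality (14) implies $k<N/y\le\lambda_0(b)$, and the soliton exists.

Let $(y_0,w_0)$ be its peak values, and consider the concave function

$$g(y)=w_0-2w_0^2-\frac y8-\frac{bw_0^2+2w_0^4}{y}.$$

The relations $V=0$, $U''<0$ and $W''<0$ at the peak give, respectively, $g(y_0)=k$, $g'(y_0)>0$ and $y_0>Y(w_0)$. At $y=Y(w_0)$ we have $g=N/y$ and $y^2g'=\Phi$. Therefore $Y(w_0)<y_*$, and $N/y<k$ on $(0,Y(w_0)]$. It follows that $w_0<w$.

(b) We have $y''\ge2(k-\nu)y$. At a negative minimum of $cW-y$, the inequality $cW''\ge y''$, divided by $y$, would give

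$$0\le\frac{cW}{y}(b+4W^2)+2cW-\frac c2-2k+2W-4W^2-\frac y2<b-2k+2W-\frac c2(1-3W)\le0 .$$

(c) Since $Y(w_0)<y_*$, we have $n(Y(w_0))>0$, which means $b<2-12w_0+12w_0^2$. Part (b) with $w=w_0$ then gives $\nu\ge W(1-2w_0-c/4)>0$. Consequently $U'^2\le ky$.

For $f=y/(2b_-+4y)$ and $p=1-4f\in(0,1]$,

$$f''/f=2p(4p-3)U'^2/y+2p(k-\nu)\le4k .$$

So $-f''+(b+2y)f\ge y/2\ge-W''+(b+2y)W$. The maximum principle gives $W\le f$, which is the claim. ∎

### B. The lower bound

Write $\langle f\rangle=\int f\,dx$. Multiply Eqs. (3) by $U$ and $W$, integrate, and eliminate the derivative terms by means of Eq. (4). The result is

$$2k\langle y\rangle=\big\langle\tfrac52yW-\tfrac38y^2-6yW^2-6W^4-2bW^2\big\rangle .$$

On the trial vector $(U,\theta W)$, the quadratic form of $L$ equals

$$\big\langle\tfrac12y^2+\theta^2(\tfrac12yW+8W^4)-2\theta ytW\big\rangle .$$

With $\eta=Q/k$, the form of $L+2Q\Pi$ is therefore

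$$\Big\langle\tfrac{4-3\eta}8y^2+\big(\tfrac12\theta^2-2\theta+\tfrac52\eta\big)yW+(8\theta-6\eta)yW^2+(8\theta^2-6\eta)W^4-2\eta bW^2\Big\rangle .$$

Assume inequality (14), together with

$$\eta\le\tfrac43,\qquad\theta\ge1,\qquad w\le\tfrac16,\qquad(8\theta^2-6\eta)w^2\le2\eta b. \tag{15}$$

By Lemma 9, $W\le w$ and $y\le cW$. The form is then at most $\Gamma\langle yW\rangle$, where

$$\Gamma=\frac{4-3\eta}8c+\frac{(2-\theta)^2}2-2+\frac{5\eta}2+(8\theta-6\eta)w-\frac{2\eta b-(8\theta^2-6\eta)w^2}{c}.$$

Thus $\Gamma<0$ implies $\mu<0$.

These conditions persist when $Q$, $k$ and $w$ are multiplied by a common factor $\tau\in(0,1]$, with $\alpha$ and $\theta$ fixed. To see this, note that inequality (14) implies $w>2k$, and that it becomes

$$wa-4k>\tau w(4Q+8w-12k)+4\tau^2w^3 .$$

Moreover, as $\tau$ decreases, $c$ and $w^2/c$ decrease, while $b/c$ and $b/w^2$ do not. It therefore suffices to check the largest $Q$.

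Take $Q=a^2/315$, $\eta=2/3$, $w=a/42\le1/21$ and $\theta=2-10w$. Then

$$k=8.4w^2,\qquad b=2-42w+56w^2,\qquad c=\frac{2R}{1-3w},\qquad R=2-40w+39.2w^2 .$$

Conditions (15) hold, and inequality (14) reduces to $34-60w>33.6-134.4w$. Further,

$$\frac c4\le1-17w-31.4w^2,\qquad\frac{4b}{3c}=\frac23-\frac{2(8w-142.8w^2+168w^3)}{3R},$$

$$\frac{(8\theta^2-4)w^2}{c}\le\frac{(14-160w+400w^2)w^2}{R}.$$

Substitution gives

$$\Gamma\le-\frac wR\Big(\frac{14}3+4w-2212w^2+2006w^3\Big).$$

The bracket is concave on $[0,1/21]$ and positive at both ends, exceeding $0.05$ at $w=1/21$. Hence $Q_{\rm cr}\ge a^2/315$.

For $\alpha=1/2$, take $Q=0.009$, $k=0.012$, $w=0.037$ and $\theta=1.7$. Then $b=0.584$ and $c=1268/889$. Conditions (14) and (15) hold, and $\Gamma<-0.02$. Hence $Q_{\rm cr}(1/2)\ge0.009$.

### C. The upper bound

We construct a positive supersolution $(U,\psi)$ of $L+2Q\Pi$, with $\psi=-\frac12t\ln t$. As a function of $W$, $\psi$ is strictly concave and vanishes at zero.

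In the second component of $(L+2Q\Pi)(U,\psi)$, all terms containing $y$ cancel. What remains is

$$-\psi_{WW}W'^2+b(\psi-W\psi_W)+4W^2(3\psi-W\psi_W)>0 .$$

The first component is $U(y/2+2Q-t\psi)$. By Lemma 9(c), it is at least $U[2Q-h(v)]$, where $v=1-t$ and

$$h(v)=-\tfrac12t^2\ln t-\frac{b_-v}{4t}.$$

The function $h$ decreases for $v\ge0.4$. On $[0,0.4]$ we use $-\ln t\le v/\sqrt t$, $t^{3/2}\le1-4v/3$ and $1/t\ge1+v$. These give

$$h\le\frac{2-b_-}4v-\Big(\frac23+\frac{b_-}4\Big)v^2\le\frac{3(2-b_-)^2}{16(8+3b_-)} .$$

Pairing the supersolution with the positive ground state of $L+2Q\Pi$ shows that $\mu>0$ on the whole branch whenever

$$32Q(8+3b_-)\ge3(2-b_-)^2,\qquad b_-=\alpha+4Q . \tag{16}$$

This condition persists as $Q$ increases. At $Q=a^2/100$ it reduces to $1.48-0.72a+0.0336a^2\ge0$, which holds for $0<a\le2$. For $\alpha=1/2$, it holds at $Q=0.0195$. This completes the proof of part 1, and of the theorem. ∎

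## V. CONCLUSION

The bifurcation diagram of the $\chi^{(2)}:\chi^{(3)}$ coupler is governed by two couplings, $Q_\infty<Q_{\rm cr}$. Between them, asymmetric solitons form a closed loop, as found numerically in Ref. [9]. The lower one, given by Eq. (7), is the exact threshold for the restoration of symmetry at high power. Above it, all solitons of sufficiently large power are symmetric. Below it, a uniform state with one core bright and the other nearly dark satisfies the Maxwell condition, and stable symmetric and asymmetric solitons coexist at arbitrarily large power.

Several questions remain open. We have not treated $Q=Q_\infty$, negative mismatch, or coupling of the SH fields. We have not shown that there are exactly two bifurcation points, nor determined the stability of each segment of the loop. For $Q<Q_\infty$, we expect the high-power asymmetric solitons to be connected to the SBB point, but we have not proved it.
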